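# Designing Search on Matching Platforms with Asymmetric Preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a platform that sets the rates at which types meet in a two-sided search market, while agents decide for themselves whom to accept. Immorlica, Lucier, Manshadi, and Wei gave a 4-approximation to optimal welfare when partners always value their match equally, and left asymmetric preferences open. We give algorithms and nearly matching hardness results for the asymmetric problem. When partners' utilities are independent or positively dependent, we characterize the match flows that can arise in equilibrium. This yields a 6.33-approximation for the number of matches, or any weighted count of them, with no restriction on the degree of asymmetry or on the shape of the marginals. For welfare, the achievable ratio depends on the search friction $\delta$. Under log-concavity we obtain an $O(\log(1/\delta))$-approximation with a unique equilibrium, and we show that this is optimal up to a $\log\log(1/\delta)$ factor. For normal utilities with nonnegative means and correlations, the optimal ratio is $\Theta(\sqrt{\log(1/\delta)})$. A waitlist restores a constant ratio for independent log-concave utilities. Dropping either positive dependence or log-concavity makes welfare NP-hard to approximate within a polynomial factor.

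## 1. Introduction

Two people who meet on a matching platform rarely gain the same amount from matching. A client may be delighted with a freelancer who finds the job barely worthwhile. The platform chooses who meets whom, but each party keeps a veto and uses it in light of the meetings still to come. How well can a platform direct search when the two sides disagree about which matches are good?

Immorlica, Lucier, Manshadi, and Wei (2023), henceforth ILMW, introduced the model in which we ask this question. Agents of finitely many types arrive over time and leave unmatched at rate $\delta$. The platform sets meeting rates between types, and agents respond with acceptance thresholds. Assuming that both partners draw the *same* utility, ILMW show that equilibrium is unique and compute a design that earns a quarter of the first-best welfare. They note that their framework depends on this symmetry and pose its removal as an open direction.

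Two obstacles appear without symmetry. A set of meeting rates can have several equilibria. Moreover, the first-best can exceed the welfare of every design by a factor linear in the number of types, even for deterministic utilities (Example 3.4). An algorithm must therefore be compared with the optimal equilibrium itself.

Our approach is to treat the flow of *matches*, rather than of meetings, as the design variable. If partners' utilities are positively dependent, the match flows that arise in equilibrium form a union of packing polytopes (Proposition 3.2). The platform can thus discard or shrink any part of an equilibrium and still sustain the rest. This lets us pass to star-shaped submarkets and select them by a combinatorial auction algorithm. Like those of ILMW, our designs consist of disjoint stars. We show that, under log-concavity, any such design has a unique equilibrium.

The table summarizes the results. Here $n$ is the number of types and $L=\ln(2+1/\delta)$.

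| Utilities | Objective | Algorithm | NP-hardness |
|---|---|---|---|
| Positively dependent | Weighted matches | $6.33$ | $24/23-\varepsilon$ (ILMW) |
| Positively dependent and log-concave | Welfare | $O(L)$ | $\Omega(L/\log L)$ |
| Normal, nonnegative means and correlation | Welfare | $O(\sqrt L)$ | $\Omega(\sqrt L)$ |
| Independent and log-concave, with a waitlist | Welfare | $O(1)$ | |
| Independent, not log-concave | Welfare | | $n^{1/2-\varepsilon}$ |
| Negatively dependent | Matches or welfare | | $n^{1/2-\varepsilon}$ |

In particular, unless P = NP, the friction-independent welfare guarantee of ILMW has no analogue even for independent normal utilities. The reason is that agents become selective only when nearly all of their type get matched. The platform must then decide which types to supply almost completely, which is a packing problem.

### 1.1. Related Work

**Search and matching.** Burdett and Coles (1997) and Burdett and Wright (1998) show that random search with nontransferable utility can have several equilibria. The latter obtain uniqueness from log-concavity when agents are ex ante identical. Proposition 3.3 extends their idea to forests of types, using the monotone structure of best responses found in Adachi (2003).

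**Directed search and platform design.** ILMW is the closest work. For symmetric utilities, their factor of 4 is better than our welfare bound. Kanoria and Saban (2021) study restrictions on who may propose. Ashlagi et al. (2022) and Aouad and Saban (2023) approximately maximize matches when agents follow fixed choice models. Wittbrodt (2026) designs search for revenue with private types and transfers, and Ikegami (2026) computes exposure rules in a sequential search model. We know of no earlier approximation guarantee for the ILMW problem with asymmetric utilities.

**Techniques.** Extracting stars from a sparse vertex of a polytope follows Lenstra et al. (1990), Banerjee et al. (2017), and ILMW. We use the allocation algorithm of Feige (2009), whose guarantee was first obtained with a stronger oracle by Dobzinski and Schapira (2006). Our main reduction starts from the coverage gap of Feige (1998), in the form given by Ezra et al. (2024).

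## 2. Model

We use the model of ILMW with the symmetry assumption removed.

### 2.1. Agents, Types, and Dynamics

There is a continuum of men and women, with types in finite sets $\mathcal M$ and $\mathcal W$. Let $\Theta=\mathcal M\cup\mathcal W$ and $n=|\Theta|$. Type $\theta$ arrives at rate $\alpha_\theta>0$. An agent leaves upon matching, or leaves with utility $0$ at an exogenous rate $\delta>0$. We call a pair $e=(m,w)$ an *edge* and write $e\ni\theta$ if $\theta$ is one of its endpoints.

### 2.2. Preferences and Utilities

At a meeting on edge $e$, a fresh pair $(u,v)$ is drawn from a distribution $\mathcal D_e$. A match gives $u$ to the man and $v$ to the woman. For thresholds $t,s\ge0$, let $A_e(t,s)$ be the event $\{u\ge t,\ v\ge s\}$, and define

$$P_e(t,s)=\Pr(A_e(t,s)),\qquad h_{e,m}(t,s)=\mathbb E[u\mid A_e(t,s)],\qquad h_{e,w}(t,s)=\mathbb E[v\mid A_e(t,s)].$$

For a profile $\tau$, these functions are evaluated at $(\tau_m,\tau_w)$. An edge is *compatible* if $P_e(0,0)>0$, and we ignore all other edges. Put $\mu_e=h_{e,m}(0,0)$ and $\nu_e=h_{e,w}(0,0)$. We use two conditions.

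**Positive dependence.** On every edge, $h_{e,m}$ and $h_{e,w}$ are nondecreasing in both thresholds wherever $P_e>0$.

Monotonicity in one's own threshold is automatic. The condition only says that a more selective partner does not make one's matches worse on average. It holds for deterministic, independent, and symmetric utilities. It also holds for affiliated utilities (Milgrom and Weber 1982, Theorem 5), such as normal utilities with nonnegative correlation.

**Log-concavity.** Every $\mathcal D_e$ is a log-concave measure, possibly degenerate.

Both conditions hold in the standard random utility model, where each side's utility is an arbitrary pair-specific constant plus an independent normal, logistic, Gumbel, exponential, or uniform shock.

### 2.3. Directed Search

The platform chooses Poisson rates $\lambda_\theta(e)\ge0$ at which an agent of type $\theta$ has meetings on each edge $e\ni\theta$. Let $\eta_\theta$ be the mass of type $\theta$ on the platform. The rates are *feasible* if

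$$\sum_{e\ni\theta}\lambda_\theta(e)\le1\quad\text{for all }\theta,\qquad \eta_m\lambda_m(e)=\eta_w\lambda_w(e)\quad\text{for all }e=(m,w).$$

## 3. The Platform's Design Problem

### 3.1. Strategies and Equilibrium Play

An agent of type $\theta$ accepts when their utility is at least $\tau_\theta$. They therefore match at rate $\xi_\theta=\sum_{e\ni\theta}\lambda_\theta(e)P_e(\tau)$. As in ILMW, an *equilibrium* for given rates is a profile in which each threshold equals the type's expected utility:

$$(\delta+\xi_\theta)\,\tau_\theta=\sum_{e\ni\theta}\lambda_\theta(e)P_e(\tau)h_{e,\theta}(\tau).\tag{1}$$

Terms with $P_e=0$ are zero. For a man, (1) is the Bellman equation

$$\delta\tau_m=\sum_{e=(m,w)}\lambda_m(e)\,G_e(\tau_m,\tau_w),\qquad G_e(t,s)=\mathbb E\big[(u-t)^+\mathbf 1\{v\ge s\}\big],\tag{2}$$

and likewise for a woman. So each threshold is a best response. We allow atoms, with the convention that indifferent agents accept.

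A *stationary equilibrium* consists of feasible rates, masses, and thresholds that satisfy (1) and $\alpha_\theta=(\delta+\xi_\theta)\eta_\theta$. Its *match flow* on $e=(m,w)$ is $x_e=\eta_m\lambda_m(e)P_e(\tau)$. We call $x$ *implementable* if it is the match flow of some stationary equilibrium.

For $\tau\ge0$, let $\mathcal X(\tau)$ be the polytope of vectors $x\ge0$, supported on edges with $P_e(\tau)>0$, such that every type $\theta$ satisfies

$$\sum_{e\ni\theta}x_e\,h_{e,\theta}(\tau)\le\alpha_\theta\tau_\theta,\tag{B}$$

$$\sum_{e\ni\theta}x_e\Big(1+\frac{\delta}{P_e(\tau)}\Big)\le\alpha_\theta.\tag{C}$$

We call these the *budget* and *capacity* constraints. The next lemma restates ILMW's equilibrium conditions in terms of $x$.

**Lemma 3.1.** *A pair $(x,\tau)$ comes from a stationary equilibrium if and only if $x\in\mathcal X(\tau)$ and (B) is an equality for every type.*

*Proof.* In a stationary equilibrium, multiplying (1) by $\eta_\theta$ gives equality in (B). Stationarity reads $\delta\eta_\theta=\alpha_\theta-\sum_{e\ni\theta}x_e$. The bound on total meeting rates gives $\sum_{e\ni\theta}x_e/P_e\le\eta_\theta$, and (C) follows.

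Conversely, set

$$\eta_\theta=\frac1\delta\Big(\alpha_\theta-\sum_{e\ni\theta}x_e\Big),\qquad \lambda_\theta(e)=\frac{x_e}{\eta_\theta P_e(\tau)},\tag{3}$$

with $\lambda_\theta(e)=0$ when $x_e=0$. By (C), we have $\eta_\theta>0$ and the rates sum to at most $1$. Flow balance and stationarity hold by construction. Equality in (B) gives (1). ∎

Under positive dependence, the equalities can be dropped.

**Proposition 3.2 (Implementable Flows).** *Assume positive dependence. Every $x\in\mathcal X(\bar\tau)$ is the match flow of a stationary equilibrium with thresholds $\tau\le\bar\tau$. Hence the set of implementable flows is $\bigcup_\tau\mathcal X(\tau)$, and it is downward closed.*

*Proof.* On the box $[0,\bar\tau]$, define

$$\Phi_\theta(\tau)=\frac1{\alpha_\theta}\sum_{e\ni\theta}x_eh_{e,\theta}(\tau).$$

This map is monotone, and $\Phi(\bar\tau)\le\bar\tau$ by (B). Tarski's theorem gives a fixed point $\tau\le\bar\tau$, at which (B) is an equality. Since $P_e(\tau)\ge P_e(\bar\tau)$, constraint (C) still holds. Now apply Lemma 3.1. ∎

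The following result, proved in Appendix A.1, settles equilibrium selection for our designs.

**Proposition 3.3 (Uniqueness on Forests).** *Assume positive dependence and log-concavity. If the edges with positive meeting rates form a forest, then (1) has exactly one solution.*

### 3.2. Optimal Directed Search

We consider two objectives, each maximized over stationary equilibria. The first is a *weighted count of matches* $\sum_ec_ex_e$ with $c\ge0$. This covers the number of matches and revenue from per-match commissions. The second is *welfare*,

$$\sum_\theta\alpha_\theta\tau_\theta=\sum_{e=(m,w)}x_e\big(h_{e,m}(\tau)+h_{e,w}(\tau)\big).$$

Algorithms have oracle access to $P_e$, $h_{e,m}$, and $h_{e,w}$. They also receive a bound $B\ge2$ such that:

- $\delta$ and all $\alpha_\theta$ lie in $[1/B,B]$;
- $\mathbb E u^+\le B$, $\mathbb E v^+\le B$, and $P_e(1/B,1/B)\ge1/B$ on every compatible edge.

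Polynomial time means polynomial in $n$, $\log B$, and the size of $c$. Like ILMW, we do not track the oracle's numerical precision. Our algorithms output match flows, which determine rates through Proposition 3.2 and (3). Appendix A.2 computes the thresholds to accuracy $\gamma$ in time polylogarithmic in $1/\gamma$.

### 3.3. Illustrative Examples

**Example 3.4 (The first-best is out of reach).** There is one type of woman, with arrival rate $k$, and there are $k$ types of men, each with arrival rate $1$. On edge $i$, let $u=1$ and $v=v_i=(2k)^{i-k-1}$. A planner who could force acceptance would set every $x_i=1/(1+\delta)$ and obtain welfare at least $k/(1+\delta)$.

In an equilibrium, let $i$ be the smallest index with $x_i>0$. Then $\tau_w\le v_i$, so (B) gives $\sum_{j>i}x_j\le kv_i/v_{i+1}=1/2$. Since $x_i\le1$, welfare is at most $3$.

**Example 3.5 (Selectivity needs nearly full supply).** Suppose a man's utility is exponential with mean $1$ and independent of his partner's. Then $h_{e,m}(t,s)=t+1$. If a fraction $y$ of his type gets matched, equality in (B) gives $\tau_m=y/(1-y)$. Matching half of the type yields expected utility $1$. Matching almost all of it can yield about $\ln(1/\delta)$, at which point (C) binds. These increasing returns drive our lower bounds.

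## 4. Approximation Algorithms

We first state the results. The algorithms are randomized, and their guarantees hold in expectation.

**Theorem 4.1 (Weighted Matches).** *Under positive dependence, there is a polynomial-time $6.33$-approximation for every weighted count of matches. The design consists of disjoint stars.*

For deterministic utilities, welfare is itself a weighted count, so Theorem 4.1 applies to it. For the same reason, ILMW's hardness factor of $24/23$, proved with deterministic utilities, applies to weighted counts.

**Theorem 4.2 (Welfare).** *Under positive dependence and log-concavity, there is a polynomial-time $O(L)$-approximation for welfare. The design consists of disjoint stars and has a unique equilibrium. If every compatible edge has normal utilities with nonnegative means and correlation, the ratio is $O(\sqrt L)$.*

**Theorem 4.3 (Hardness of Welfare).** *There is a constant $c>0$ such that, for every sufficiently small fixed $\delta$, optimal welfare is NP-hard to approximate:*

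*(a) within $cL/\ln L$, when every compatible edge has independent exponential utilities;*

*(b) within $c\sqrt L$, when every compatible edge has independent centered normal utilities.*

**Theorem 4.4 (Neither Condition Can Be Dropped).** *Let $\delta=1$ and $\varepsilon>0$. It is NP-hard to approximate within $n^{1/2-\varepsilon}$:*

*(a) optimal welfare, for independent utilities that take two values each;*

*(b) the optimal number of matches, or optimal welfare, when each $\mathcal D_e$ is supported on two points.*

One additional instrument removes the dependence on $\delta$. A *waitlist* lets the platform replace each $\alpha_\theta$ by any $\alpha'_\theta\le\alpha_\theta$. Agents who are not admitted receive utility $0$.

**Theorem 4.5 (Waitlists).** *For independent log-concave utilities, there is a polynomial-time $O(1)$-approximation to the optimal welfare with a waitlist. The design has a unique equilibrium.*

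We prove Theorems 4.1 and 4.2 in three steps. First, we approximately optimize over the polytopes $\mathcal X(\tau)$ when thresholds lie in a finite set. Second, we show that a geometric grid of thresholds suffices. Third, we compare welfare with one particular weighted count. Theorem 4.5 is proved in Appendix B, and the hardness results in Appendix C.

### 4.1. Optimizing over Star-Shaped Markets

This step needs no assumption on the distributions. We let the weights depend on the thresholds, which will be useful for waitlists.

**Proposition 4.6.** *Let $T$ be a finite set of positive thresholds, and let $c_e(t,s)\ge0$ be given for $t,s\in T$. In time polynomial in $n$, $|T|$, and $1/\varepsilon$, one can find $\tau\in T^\Theta$ and $x\in\mathcal X(\tau)$, supported on disjoint stars, whose expected value $\sum_ec_e(\tau)x_e$ is at least*

$$\frac{(1-\varepsilon)(1-1/\mathrm e)}4\ \max_{\tau\in T^\Theta}\ \max_{x\in\mathcal X(\tau)}\ \sum_ec_e(\tau)x_e .$$

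*Proof.* **Stars retain a quarter of the optimum.** Fix an optimal $\tau$ and an optimal vertex $x$ of $\mathcal X(\tau)$. In the constraint matrix of (B) and (C), the columns of the edges with $x_e>0$ are linearly independent. So they contain a nonsingular square submatrix that uses all of these columns. A nonzero term of its determinant assigns each such edge to a distinct constraint at one of its endpoints.

Split the edges into four classes according to whether the assigned constraint is a man's budget, a man's capacity, a woman's budget, or a woman's capacity. Within a class, each type on the assigned side has at most one edge. Each class is therefore a union of disjoint stars centered on the other side. One class carries a quarter of the objective, and restricting $x$ to it preserves (B) and (C). We describe the algorithm for stars centered on men. We run it for both sides and keep the better result.

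**Choosing stars is an allocation problem.** Let $U=\lceil n/\varepsilon\rceil$. A *plan* for type $m$ specifies a threshold $t\in T$ and, for each $w$, a triple $(s_w,i_w,k_w)$. Here $s_w\in T$, and $i_w,k_w$ are nonnegative integers with $\sum_wi_w\le U$ and $\sum_wk_w\le U$. The plan's flow $z_w$ on $e=(m,w)$ is the largest number satisfying

$$z_wh_{e,w}\le\alpha_ws_w,\qquad z_wh_{e,m}\le\frac{i_w}U\alpha_mt,\qquad z_w\Big(1+\frac\delta{P_e}\Big)\le\min\Big\{\alpha_w,\frac{k_w}U\alpha_m\Big\}.$$

All functions are evaluated at $(t,s_w)$, and $z_w=0$ if $P_e=0$. For $S\subseteq\mathcal W$, define

$$\mathrm{val}_m(S)=\max_{\text{plans}}\ \sum_{w\in S}c_{mw}(t,s_w)\,z_w .$$

Suppose we give disjoint sets $S_m$ to the men's types and use a maximizing plan on each. This produces thresholds $\tau$ and a star-supported $x\in\mathcal X(\tau)$ of value $\sum_m\mathrm{val}_m(S_m)$.

Conversely, take any $x\in\mathcal X(\tau)$ supported on stars centered on men. Scale it by $1-\varepsilon$, and round each edge's share of the center's two constraints up to a multiple of $1/U$. Each constraint then uses at most $(1-\varepsilon)U+n\le U$ units, so we obtain valid plans. The best allocation therefore has at least $1-\varepsilon$ times the value of $x$.

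**Solving the allocation problem.** Each $\mathrm{val}_m$ is a maximum of nonnegative additive functions. For such valuations, Feige (2009) gives a randomized polynomial-time algorithm that uses demand queries and finds an allocation with expected value at least $1-1/\mathrm e$ times the optimum.

A demand query at prices $\pi\ge0$ asks for a set maximizing $\mathrm{val}_m(S)-\sum_{w\in S}\pi_w$. Equivalently, it asks for a plan maximizing

$$\sum_w\big(c_{mw}(t,s_w)z_w-\pi_w\big)^+ .$$

For each $t\in T$, this is solved exactly by dynamic programming over the women's types. The state is the pair of partial sums of the $i_w$ and the $k_w$, so there are $(U+1)^2$ states per step. The same program recovers a maximizing plan for a given set. ∎

### 4.2. Maximizing Weighted Matches

For $0<\varepsilon\le1/2$, put $\tau_0=\varepsilon/(nB^{12})$. Let $T_\varepsilon$ consist of the powers of $1+\varepsilon$ in $[\tau_0/4,B^2]$. Its size is $O(\varepsilon^{-1}\log(nB/\varepsilon))$.

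**Lemma 4.7.** *Assume positive dependence. Then:*

1. *Equilibrium thresholds are at most $B^2$, and $B^{-2}\le\mu_e,\nu_e\le B^2$.*
2. *A type with equilibrium threshold below $\tau_0$ has total match flow at most $B^3\tau_0$.*
3. *A flow of $B^{-4}$ on any single compatible edge is implementable.*

*Proof.* Equation (2) gives $\delta\tau_\theta\le B$. The bounds on $\mu_e$ and $\nu_e$ follow from the definition of $B$. Claim 2 follows from (B) and $h_{e,\theta}\ge B^{-2}$. For claim 3, set both thresholds to $1/B$. Then $h_{e,\theta}\le B^2$ and $1+\delta/P_e\le1+B^2\le B^3$, so (B) and (C) hold. Apply Proposition 3.2. ∎

*Proof of Theorem 4.1.* Let $\mathsf{OPT}$ be the optimal weighted count, and let $c_{\max}$ be the largest weight of a compatible edge. Lemma 4.7 gives $\mathsf{OPT}\ge c_{\max}B^{-4}$.

Take any stationary equilibrium $(x,\tau)$ and delete all edges at types with $\tau_\theta<\tau_0$. This loses at most $nB^3\tau_0c_{\max}\le\varepsilon\,\mathsf{OPT}$. Round the remaining thresholds down to $T_\varepsilon$, and give the other types arbitrary thresholds in $T_\varepsilon$. Call the result $\tau'$.

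On the remaining edges, rounding does not decrease $P_e$ and does not increase $h_{e,\theta}$. It shrinks each budget by a factor of at most $1+\varepsilon$. So the remaining flow, divided by $1+\varepsilon$, lies in $\mathcal X(\tau')$.

Now run Proposition 4.6 with $T=T_\varepsilon$. Its output is implementable by Proposition 3.2. As $\varepsilon\to0$, the ratio tends to $4\mathrm e/(\mathrm e-1)<6.33$. ∎

### 4.3. From Matches to Welfare

For welfare, we run the same algorithm with weights $c_e=\mu_e+\nu_e$. Let $V$ be the optimal weighted count for these weights. Positive dependence gives $h_{e,m}\ge\mu_e$ and $h_{e,w}\ge\nu_e$, so the design has expected welfare at least $V/6.33$. It remains to bound the optimal welfare in terms of $V$.

Log-concavity is preserved by conditioning on convex sets and by taking marginals. A log-concave random variable $X\ge0$ with mean $\mu>0$ has the following properties.

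- **(L1)** $\mathbb E[X-t\mid X\ge t]$ is nonincreasing in $t$.
- **(L2)** $\Pr(X\ge t/2)\ge\Pr(X\ge t)^{1/2}$.
- **(L3)** $\Pr(X<t)\le t/\mu$.
- **(L4)** $\mathbb E[X\mid A]\le\mu\,(1+\ln(1/\Pr(A)))$ for every event $A$ of positive probability.

The first two follow from log-concavity of the survival function. The third follows from the bound $\Pr(X\ge t)\ge\mathrm e^{-t/\mu}$ for $t<\mu$ (Barlow and Proschan 1975). For the fourth, (L1) implies $\mathbb E(X-t)^+\le\mu\mathrm e^{-t/\mu}$. Substitute $t=\mu\ln(1/\Pr(A))$ in $\mathbb E[X\mid A]\le t+\mathbb E(X-t)^+/\Pr(A)$.

Let $Q_e$ be $\mathcal D_e$ conditioned on $A_e(0,0)$. Define $\psi(q)$ as the supremum of $\mathbb E_{Q_e}[u\mid A]/\mu_e$ and $\mathbb E_{Q_e}[v\mid A]/\nu_e$ over all edges $e$ and all events $A$ with $Q_e(A)\ge q$. It measures how much selectivity can improve a match.

**Proposition 4.8.** *Assume positive dependence and log-concavity, and let $J=\lceil\max\{40,\,10\ln(1/\delta)\}\rceil$. Every stationary equilibrium has welfare at most $4\,(\psi(\mathrm e^{-J})+10)\,V$.*

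The difficulty lies with edges on which acceptance is extremely rare, since their matches can be far better than average. We show that the flow on such edges could be multiplied by a large factor and remain implementable. They therefore contribute little compared with $V$.

*Proof.* Fix an equilibrium $(x,\tau)$. By symmetry between the sides, it suffices to show that the men's welfare $W_{\mathcal M}=\sum_ex_eh_{e,m}(\tau)$ is at most $2(\psi(\mathrm e^{-J})+10)V$. For an edge with $x_e>0$, write $t=\tau_m$, $s=\tau_w$, and $q_e=Q_e(A_e(t,s))$. Note that $P_e(\tau)\le q_e$.

**Step 1: thin edges.** Call $e$ *thin* if

$$h_{e,m}(\tau)<\frac t2\Big(1+\frac\delta{P_e(\tau)}\Big).\tag{4}$$

By (C), thin edges contribute at most $\sum_m\alpha_m\tau_m/2=W_{\mathcal M}/2$. It suffices to show that the other edges contribute at most $(\psi(\mathrm e^{-J})+10)V$.

**Step 2: common acceptance.** Edges with $q_e>\mathrm e^{-J}$ contribute at most $\psi(\mathrm e^{-J})\sum_ex_e\mu_e\le\psi(\mathrm e^{-J})V$.

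**Step 3: rare acceptance.** For an integer $j\ge J$, let $E_j$ be the set of non-thin edges with $\mathrm e^{-j-1}<q_e\le\mathrm e^{-j}$. Put $K=\mathrm e^{j/10}$, so that

$$K\ge54,\qquad K\ge j+2,\qquad K\ge1/\delta,\qquad q_e\le K^{-10}.$$

We claim that the flow equal to $Kx_e$ on $E_j$ and zero elsewhere lies in $\mathcal X(\tau')$, where $\tau'_m=K^2\tau_m$ for men and $\tau'_w=\tau_w/2$ for women.

Fix $e\in E_j$. By (L4), $h_{e,m}(\tau)\le(j+2)\mu_e\le K\mu_e$. Since $e$ is not thin,

$$t\le\frac{2h_{e,m}(\tau)P_e(\tau)}\delta\le2K^{-8}\mu_e .$$

By (L3) and a union bound, $q_e\ge1-t/\mu_e-s/\nu_e$. Hence $s\ge\nu_e/2$. Next, (L2) and (L3) give

$$Q_e(A_e(\tau'))\ge Q_e(v\ge s/2)-Q_e(u<K^2t)\ge\mathrm e^{-1/2}K^{-5}-2K^{-6}\ge\tfrac12K^{-5}.$$

Thus $P_e(\tau')\ge\frac12K^5P_e(\tau)$. Applying (L4) at $\tau'$ also gives

$$h_{e,m}(\tau')\le K\mu_e\le Kh_{e,m}(\tau),\qquad h_{e,w}(\tau')\le K\nu_e\le2Ks.$$

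In the following sums, $e$ ranges over the edges of $E_j$ at the type in question. Constraint (C) for $(x,\tau)$ implies $\sum_e\delta x_e/P_e(\tau)\le\alpha_\theta$. It follows that $\sum_ex_e\le K^{-10}\alpha_\theta/\delta\le K^{-9}\alpha_\theta$. We can now check the men's budgets, the women's budgets, and the capacities:

$$\sum_eKx_eh_{e,m}(\tau')\le K^2\sum_ex_eh_{e,m}(\tau)\le\alpha_m\tau'_m,$$

$$\sum_eKx_eh_{e,w}(\tau')\le2K^{-7}\alpha_w\tau_w\le\alpha_w\tau'_w,$$

$$\sum_eKx_e\Big(1+\frac\delta{P_e(\tau')}\Big)\le(K^{-8}+2K^{-4})\alpha_\theta\le\alpha_\theta .$$

This proves the claim. By Proposition 3.2, $K\sum_{e\in E_j}x_e\mu_e\le V$. So $E_j$ contributes at most $(j+2)\mathrm e^{-j/10}V$ to $W_{\mathcal M}$. Finally, $\sum_{j\ge40}(j+2)\mathrm e^{-j/10}<10$. ∎

*Proof of Theorem 4.2.* By (L4), $\psi(\mathrm e^{-J})\le1+J=O(L)$. Proposition 4.8 gives the ratio, and Proposition 3.3 gives uniqueness.

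Now suppose utilities are normal with nonnegative means and correlation, and let $u$ have mean $a$ and standard deviation $\sigma$. Then $P_e(0,0)\ge1/4$. Affiliation gives

$$\mu_e\ge\mathbb E[u\mid u\ge0]\ge\max\{a,\sigma\sqrt{2/\pi}\}.$$

Jensen's inequality, applied to the normal moment generating function, gives $\mathbb E[u\mid A]\le a+\sigma\sqrt{2\ln(1/\Pr(A))}$ for every event $A$. The same bounds hold for $v$. Hence $\psi(q)\le1+\sqrt{\pi\ln(4/q)}$, and $\psi(\mathrm e^{-J})=O(\sqrt L)$. ∎

The bound adapts to other distributions. For example, independent uniform utilities have $\psi\le2$, so the ratio is constant for every $\delta$.

## 5. Conclusion

Search design remains tractable when partners disagree, provided that one partner's selectivity does not lower the quality of the other's matches. Simple star-shaped designs then achieve a constant fraction of the optimal number of matches. Welfare is harder because selectivity has increasing returns to supply. With independent log-concave utilities, a waitlist lets the platform concentrate supply and removes this difficulty.

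Several questions remain. Our bounds for general log-concave utilities differ by a factor of $\log L$, and we have not optimized the constants in the welfare guarantees. Without log-concavity, Theorem 4.1 guarantees the value of the equilibrium we construct but does not exclude other equilibria. Transfers and screening costs also lie outside our analysis.

## Appendix A. Uniqueness and Computation of Equilibrium

### A.1. Proof of Proposition 3.3

Given the women's thresholds, (2) has a unique root $\tau_m\in[0,B/\delta]$, and this root is nonincreasing in those thresholds. The same holds with the sides exchanged. Order profiles so that higher thresholds for men and lower thresholds for women count as larger. The best-response map is then monotone. By Tarski's theorem, it has a least fixed point $\tau$ and a greatest fixed point $\tau'$. We show that they coincide.

Call a type *changed* if its thresholds in $\tau$ and $\tau'$ differ. On an edge, write $(t,s)$ and $(t',s')$ for the two pairs of thresholds, so that $t'\ge t$ and $s'\le s$.

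Let $m$ be a changed man. By (2), some edge $e\ni m$ with positive rate has $G_e(t',s')>G_e(t,s)$. Since $G_e$ is nonincreasing in both arguments, $s'<s$, so the woman is changed too. We claim that

$$P_e(\tau')>P_e(\tau).$$

We have $P_e(\tau')>0$, so the claim is clear if $P_e(\tau)=0$. Otherwise write $G_e=P_eR_e$, where $R_e(t,s)=h_{e,m}(t,s)-t$. Property (L1) and then positive dependence give

$$R_e(t',s')\le R_e(t,s')\le R_e(t,s).$$

As $G_e$ strictly increased, so did $P_e$.

Exchanging the sides and the two profiles, every changed woman has an edge of positive rate to a changed man on which $P_e(\tau')<P_e(\tau)$. Starting at any changed type and following these edges gives an infinite walk. Consecutive edges are distinct, because $P_e$ moves in opposite directions on them. A finite forest has no such walk, so no type is changed. ∎

### A.2. Computing Thresholds on a Star

Let $x\in\mathcal X(\bar\tau)$ be supported on a star, and let $\Phi$ be as in Proposition 3.2. Let $\Phi^\gamma$ be $\Phi$ rounded down to multiples of $\gamma$. It is a monotone self-map of the grid points in $[0,\bar\tau]$. We find a fixed point by nested bisection, following Dang et al. (2011).

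Maintain a box $[a,b]$ of grid points with $a\le\Phi^\gamma(a)$ and $\Phi^\gamma(b)\le b$. Set the center's coordinate to the middle of its range. Each leaf's coordinate of $\Phi^\gamma$ is now a monotone self-map of that leaf's range, so bisection finds a fixed point for each leaf separately.

This gives a point $z$ such that $\Phi^\gamma(z)$ differs from $z$ at most in the center's coordinate. If they agree, stop. If that coordinate increased, replace $a$ by $\Phi^\gamma(z)$. Otherwise replace $b$ by $\Phi^\gamma(z)$. Monotonicity preserves the invariant, and the center's range is halved.

We obtain $\tau\le\bar\tau$ with $\tau_\theta\le\Phi_\theta(\tau)<\tau_\theta+\gamma$ for every type. Under these thresholds, the rates (3) are exactly feasible and stationary and produce exactly the flow $x$. Each type's threshold is within $\gamma$ of its expected utility $\Phi_\theta(\tau)$.

## Appendix B. Proof of Theorem 4.5

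Fix $\varepsilon=1/8$ and define

$$c_e(t,s)=\begin{cases}t+\mu_e&\text{if }G_e(t,s)\ge\delta t,\\0&\text{otherwise.}\end{cases}$$

We apply Proposition 4.6 with these weights, the grid $T_\varepsilon$, and the original arrival rates. We also run the version with the sides exchanged and keep the better design.

**The grid problem has a good solution.** Take a stationary equilibrium $(x,\tau)$ with admitted rates $\alpha'\le\alpha$ and welfare $W$. By Lemma 4.7 we may assume $W\ge B^{-6}$. Suppose the men receive at least $W/2$. As in Step 1 of Proposition 4.8, non-thin edges then contribute at least $W/4$ to the men's welfare.

Independence and (L1) give $h_{e,m}(\tau)\le\tau_m+\mu_e\le2B^2$. The first two claims of Lemma 4.7 use only upper bounds on arrival rates, so they still apply. Deleting the edges at types with threshold below $\tau_0$ therefore loses at most $2nB^5\tau_0\le W/8$.

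For each remaining type, let $\tau'_\theta$ be the largest grid point that is at most $\tau_\theta/2$. Then $\tau'_\theta\ge\tau_\theta/3$, so one third of the remaining flow lies in $\mathcal X(\tau')$. On a non-thin edge, the failure of (4) gives

$$G_e(\tau')\ge P_e(\tau)\big(h_{e,m}(\tau)-\tau_m/2\big)\ge\delta\tau_m/2\ge\delta\tau'_m.$$

Hence $c_e(\tau')=\tau'_m+\mu_e\ge h_{e,m}(\tau)/3$. The grid optimum is thus at least $W/72$.

**Every grid solution can be implemented.** Let $x\in\mathcal X(\bar\tau)$ be the algorithm's output, with zero-weight edges deleted. Admit all women. By independence, $\Phi_w$ depends only on $\tau_w$, so it has a fixed point $\tau_w\le\bar\tau_w$. Keep $\tau_m=\bar\tau_m$ for the men, and admit them at rate

$$\alpha'_m=\frac1{\tau_m}\sum_{e\ni m}x_eh_{e,m}(\tau)\le\alpha_m .$$

Every budget constraint is now an equality. The women's capacity constraints hold because no $P_e$ has decreased. On each edge in use, $G_e(\tau)\ge G_e(\bar\tau)\ge\delta\tau_m$, which rearranges to

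$$1+\frac{\delta}{P_e(\tau)}\le\frac{h_{e,m}(\tau)}{\tau_m}.$$

Multiplying by $x_e$ and summing gives (C) for the men, with $\alpha'_m$ in place of $\alpha_m$. By Lemma 3.1, we have a stationary equilibrium. Its welfare is at least

$$\sum_ex_e\max\{\tau_m,\mu_e\}\ge\frac12\sum_ec_e(\bar\tau)x_e .$$

The design consists of stars, so Proposition 3.3 gives uniqueness. ∎

## Appendix C. Hardness of Approximation

### C.1. Proof of Theorem 4.3

We use the following extension of Feige's theorem.

**Theorem C.1 (Ezra et al. 2024, Proposition 3.2).** *Fix $0<\zeta<1/\mathrm e$. Given an integer $k$ and a family of subsets of an $N$-element universe, each of size $d=N/k$, it is NP-hard to distinguish the following cases:*

- *Yes: some $k$ of the sets cover the universe.*
- *No: for every $\beta\le2$, any $\beta k$ of the sets cover at most $(1-\mathrm e^{-\beta}+\zeta)N$ elements.*

Let $\ell=\ln(1/\delta)$, which is $\Theta(L)$ for small $\delta$. We treat both parts together.

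- For (a), let $X$ be exponential with mean $1$, and put $r=1$ and $\rho=\ell/3$.
- For (b), let $X$ be standard normal, and put $r=2$ and $\rho=\sqrt\ell/2$.

Write $h(t)=\mathbb E[X\mid X\ge t]$. In both cases,

$$h(t)\le t+1\quad(t\ge0),\qquad \frac{t}{h(t)}\ge1-t^{-r}\quad(t>0).\tag{5}$$

For the normal distribution, the second inequality follows from $h(t)\le t+1/t$.

**Construction.** Take $\zeta=1/(36\rho^2)$, which is a constant for fixed $\delta$. Create a type of woman with arrival rate $1$ for each element, and a type of man with arrival rate $d$ for each set. An edge is compatible if the set contains the element. On compatible edges, $u$ and $v$ are independent, with $u$ distributed as $X$ and $v$ as $X/(3\rho)$.

**Yes instances.** The $k$ covering sets partition the universe. Put flow $y=\rho/h(\rho)$ on each of their edges. Give these men threshold $\rho$ and all women threshold $1/3$. Every budget constraint is then an equality. The capacity constraints reduce to

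$$\frac\delta{\Pr(X\ge\rho)^2}\le\frac{h(\rho)-\rho}\rho .$$

In case (a), this reads $\mathrm e^{-\ell/3}\le3/\ell$, which is true. In case (b), for large $\rho$ we have $\Pr(X\ge\rho)\ge\mathrm e^{-\rho^2}$ and $h(\rho)-\rho\ge1/(2\rho)$. The condition then follows from $\mathrm e^{-\ell/2}\le2/\ell$. By Lemma 3.1, optimal welfare is at least $kd\rho=N\rho$.

**No instances.** Consider any stationary equilibrium. By (2), a man's threshold $t$ satisfies $\delta t\le\mathbb E(X-t)^+$. The right side is at most $\mathrm e^{-t}$ in case (a) and at most $\mathrm e^{-t^2/2}$ in case (b). So $t\le3\rho$. By the same argument, every woman's threshold is at most $1$, and the women's welfare is at most $N$.

Let $y_m$ be the total match flow of type $m$. Then $d\tau_m=y_mh(\tau_m)$ and $\sum_my_m\le N$. By (5), men with $\tau_m\le2$ contribute at most $3N$ to welfare.

For $z\ge2$, let $\beta(z)k$ be the number of men's types with $\tau_m>z$. By (5), each has $y_m\ge d(1-z^{-r})\ge d/2$, so $\beta(z)\le2$. Each type of woman supplies flow at most $1$, so the total flow of these men is at most the number of elements that their sets cover. Therefore, writing $\beta=\beta(z)$,

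$$\beta(1-z^{-r})\le1-\mathrm e^{-\beta}+\zeta\le\beta-\beta^2/4+\zeta,$$

where the last step uses $0\le\beta\le2$. It follows that $\beta(z)\le4z^{-r}+2\sqrt\zeta$. Men with $\tau_m>2$ thus contribute

$$N\Big(2\beta(2)+\int_2^{3\rho}\beta(z)\,dz\Big)\le N\Big(5+4\int_2^{3\rho}z^{-r}\,dz\Big).$$

Total welfare is at most $N(9+4\ln\ell)$ in case (a) and at most $11N$ in case (b). Comparing with $N\rho$ proves both claims. ∎

### C.2. Proof of Theorem 4.4

The independence number $\iota$ of an $N$-vertex graph is NP-hard to approximate within $N^{1-\varepsilon}$ (Zuckerman 2007). Given a graph with $N\ge2$, create a type of man for each vertex. For each graph edge, create a type of woman compatible with its two endpoints. Add private types of women until every man is compatible with exactly $N$ types. Then $n\le2N^2$, so it suffices to show that the optimum determines $\iota$ up to a constant factor.

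Set $q=1/(3N)$. Women arrive at rate $1$, and men arrive at rate $(N-\frac12)\bar xH$. The utilities on compatible edges, and the numbers $H$ and $\bar x$, are as follows.

**(a)** Let $H=2/q$ and $\bar x=q/(1+q-q^2)$. The man's utility is $H$ with probability $2q$ and $1$ otherwise. Independently, the woman's utility is $1$ with probability $q$ and $q^2$ otherwise.

**(b)** Let $H=4$ and $\bar x=(1-q)/(2-q)\ge0.4$. The pair $(u,v)$ is $(1,1)$ with probability $q$ and $(H,q^2)$ otherwise.

Call a man's type *selective* if $\tau_m>1$.

**Selective types form an independent set.** We first show that each woman supplies flow at most $\bar x$ to selective men.

In (a), her total flow is at most $\bar x$. If $\tau_w\le q^2$, then (B) bounds it by $q^2/\mathbb Ev=\bar x$. Otherwise $P_e\le q$, and (C) bounds it by $q/(1+q)\le\bar x$. In (b), edges to selective men have $P_e\le1-q$, so $1+1/P_e\ge1/\bar x$ and (C) gives the bound.

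A selective man receives $H$ from every match. By equality in (B), his total flow exceeds $(N-\frac12)\bar x$. Two adjacent selective men would need more than $(2N-1)\bar x$, but together they are compatible with only $2N-1$ types of women.

**Upper bounds.** In (a), put $Z=N\bar xH=6N^2\bar x$. Each selective type has welfare at most $Z$. The total match flow is at most $N^2\bar x$. Per match, a nonselective man receives $\mathbb Eu\le5$ on average, and a woman receives at most $1$. So total welfare is at most $(\iota+1)Z$.

In (b), put $Z=N\bar x$. Each selective type has flow at most $Z$. Every edge at a nonselective man has flow at most $q$. Indeed, if $\tau_w\le q^2$, then $h_{e,w}\ge q$ and (B) applies. Otherwise $P_e\le q$ and (C) applies. These edges carry total flow at most $N^2q\le Z$. So the number of matches is at most $(\iota+1)Z$.

**Lower bounds.** Take a maximum independent set, and put flow $x=(1-\frac1{4N})\bar x$ on every edge at its men. Give these men threshold $(N-\frac14)/(N-\frac12)$, which lies in $(1,H)$. Give their partners threshold $x\,\mathbb Ev$ in (a) and $xq^2$ in (b). Both values are below $q^2$. All other thresholds are $0$. Every budget constraint is an equality.

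In (a), the edges in use have $P_e=2q$. The capacity constraints follow from $\bar x(1+\frac1{2q})\le1$ and $N(1+\frac1{2q})\le(N-\frac12)\frac2q$. In (b), they have $P_e=1-q$, and the capacity constraints follow from $x\le\bar x$ and $N\le4\bar x(N-\frac12)$.

By Lemma 3.1, these are stationary equilibria. The welfare in (a) and the number of matches in (b) are each at least $\iota Z/2$. Finally, every match in (b) has $2\le u+v\le5$, so the same hardness holds there for welfare. ∎
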